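# A short proof of Geiß's theorem on τ-regular components of skewed-gentle algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geiß classified the indecomposable generically τ-regular components of a skewed-gentle algebra by tagged admissible words, and computed the generic E-invariants and g-vectors. We give a short proof of the full theorem. The combinatorics reduces to the fact that $\lambda4^n+\mu4^{-n}$ changes sign at most once. The representation theory reduces to one cokernel computation on a union of paths and cycles.

## 1. Introduction

Throughout, $k$ is algebraically closed of characteristic different from 2, and modules are finite-dimensional.

**Known results.** Crawley-Boevey classified the indecomposable modules over skewed-gentle algebras [CB2]; see also [BC]. Geiß described many of the homomorphisms between them [G1]. Qiu–Zhou [QZ] and He–Zhou–Zhu [HZZ] interpreted E-invariants as intersection numbers, for a class of modules that excludes the one-parameter families.

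The complete result is the main theorem of Geiß [G2, Theorem 6.4], stated in §2.5 below. It is a key input to [GLW]. The only proof I know is the one in [G2], which has five steps:

1. Compare two rules for orienting special letters, as was also done by Hansper [H].
2. Match "real" with "long" h-lines.
3. Describe all homomorphisms and, following [G1], the Auslander–Reiten translate.
4. Pass to kisses by analysing hooks and cohooks.
5. Apply structure theorems for tame algebras.

**What is new.** The theorem is Geiß's, and the contribution here is the proof. It has two ingredients.

- A real-valued *height function*, whose sign is the admissible orientation. One identity for this function settles both steps 1 and 2 (§3).
- A projective presentation read from the fringed word. It computes $\operatorname{Hom}(N,\tau M)$ and the g-vector directly, for all types of words at once (§§4–5). This replaces steps 3 and 4. We never determine $\tau M$.

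Step 5 then becomes a dimension count (§6). The description of homomorphisms in [G2] is not needed, but we recover it in §7.

We use no result of [G1], [G2] or [H]. Our inputs are the classification of indecomposables and the standard facts listed in §2.3, which [G2] also relies on.

Fringing and kisses come from [BDMTY] and [PPP]. Decomposing Hom-spaces along a product graph goes back to [CB1] and [K]. Carroll [C] used a related graph to compute extensions over string algebras.

## 2. Definitions and statement

### 2.1 The algebra

Let $Q$ be a skewed-gentle polarized quiver. This is a finite quiver with the following structure.

Each vertex $i$ has two *slots*, $(i,+)$ and $(i,-)$. Each arrow has a source slot and a target slot. No two arrows have the same source slot, and no two have the same target slot.

Some vertices $i$ are *special*. Such a vertex carries a special loop $\varepsilon_i$, whose source and target are the *special slot* $(i,-)$. All other arrows and slots are *ordinary*. Only finitely many paths have the property that they always leave a vertex through the slot opposite to the one through which they entered.

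The algebra $A$ is $kQ$ modulo the relations

- $\varepsilon_i^2=e_i$;
- $\alpha\beta=0$ for ordinary arrows such that the source slot of $\alpha$ is the target slot of $\beta$.

The $e_i$ and $\varepsilon_i$ generate a semisimple subalgebra $B$, and the ordinary arrows generate the radical of $A$. The simple modules $S_{i,\rho}$ are one-dimensional. If $i$ is special, $\rho=\pm1$ is the eigenvalue of $\varepsilon_i$. Otherwise $\rho$ is a dummy index.

### 2.2 Words as diagrams

A *diagram* is a finite connected graph of the following kind. Each vertex lies over a vertex $i$ of $Q$ and has two *ports*, one over each slot of $i$. Each port is exactly one of the following:

- an end of one *arrow*, which is labelled by an ordinary arrow $\alpha$ of $Q$ and goes from a port over the source slot of $\alpha$ to a port over its target slot;
- an end of one *link*, which is an undirected edge between two distinct ports over the same special slot;
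- a *mirror*, which is a port over a special slot lying on no edge;
- a *free port*, which is a port over an ordinary slot lying on no edge.

Thus a diagram is a path or a cycle. It is *closed* if it has no free port, that is, if it is a cycle or has two mirrors.

Put $c(p)=1$ if an arrow starts at the port $p$, put $c(p)=-1$ if an arrow ends there, and put $c(p)=0$ otherwise. Let $\iota p$ be the other end of the edge at $p$, with $\iota p=p$ for mirrors and free ports.

Let $p_1$ be the port opposite to $\iota p$ at its vertex. Iterating the permutation $p\mapsto p_1$ defines $p_n$ for all $n\in\mathbb Z$, with $p_0=p$. These are the successive exits of a traveller who turns back at the ends of a path. We have
$$c(\iota p)=-c(p),\qquad (\iota p)_n=\iota(p_{-n}).$$

A diagram is *reduced* if distinct ports over the same slot have distinct sequences $(c(p_n))_{n\in\mathbb Z}$. The slot and this sequence determine the word that the traveller reads. Hence:

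- a path with one free port is always reduced;
- a path with two free ports is reduced if and only if it is not symmetric;
- a path with two mirrors is reduced if and only if the cyclic word read out and back is primitive;
- a cycle is reduced if and only if its word is primitive and is not a rotation of its inverse.

So the reduced diagrams are Crawley-Boevey's strings and bands, with the symmetric ones folded in half.

An *orientation* directs every link. We record it by a function $o$, which is $1$ at the start of an arrow or directed link, $-1$ at its head, and $0$ at mirrors and free ports.

Oriented diagrams are the quivers $H(\mathbf x)$ of [G2, §4.1], and mirrors correspond to punctured letters. The letter read on leaving through $p$ is direct, trivial or inverse according as $o(p)=-1,0,1$, and letters are ordered in this way. The definition of an *admissible* word ([QZ], [G2, §3.3]) therefore reads as follows.

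**(A1)** For each port $p$ of a link, read the words on the two sides of the link, up to the end of the path or once around the cycle. Their letters are given by $o(p_1),o(p_2),\dots$ and by $-o(p_{-1}),-o(p_{-2}),\dots$. These words differ, and at the first place $n$ where they differ, $o(p_n)+o(p_{-n})$ has the sign of $o(p)$.

**(A2)** If the diagram is closed, then it is reduced.

Admissible words up to inversion and rotation are the same as admissible oriented diagrams up to isomorphism. Lemma 1 will show that every admissible diagram is reduced, and that every reduced diagram has a unique admissible orientation.

### 2.3 Modules and background

A *local system* $X$ on a diagram $x$ has a vector space $X_v$ at each vertex. For each non-free port $p$ it has an isomorphism $X_p$ from the space at $p$ to the space at $\iota p$, with $X_{\iota p}=X_p^{-1}$. Write $\dim X$ for the common dimension of the spaces.

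Up to isomorphism, a local system is one vector space with an involution for each mirror or, on a cycle, with a monodromy automorphism. At a mirror, let $X_p^{\pm}$ be the eigenspaces of $X_p$. Let $X^\chi$ be obtained from $X$ by negating the involutions at the mirrors.

Define the $A$-module $M_x(X)=\bigoplus_vX_v$. An ordinary arrow $\alpha$ acts along the arrows labelled $\alpha$, and by zero elsewhere. The special loops act along the links, in both directions, and at the mirrors. No orientation is involved.

For $A$-modules $M,N$ put
$$E(M,N)=\dim\operatorname{Hom}(M,\tau N)+\dim\operatorname{Hom}(N,\tau M),$$
$$g(M)_{i,\rho}=\dim\operatorname{Hom}(S_{i,\rho},\tau M)-\dim\operatorname{Hom}(M,S_{i,\rho}).$$

Let $Z,Z'$ be irreducible closed unions of orbits in representation varieties of $A$. Write $e(Z,Z')$, $e(Z)$, $g(Z)$ and $\operatorname{cod}(Z)$ for the generic values of $E(M,N)$, $\frac12E(M,M)$, $g(M)$ and $\dim Z-\dim\mathcal O_M$. By semicontinuity these are also the minimal values; see [GLS, Corollaries 1.3 and 1.4].

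An irreducible component $Z$ is *generically τ-regular* if $e(Z)=\operatorname{cod}(Z)$. It is *indecomposable* if the indecomposable modules are dense in it.

We use three published facts.

**(F1)** ([CB2]; [BC, Main Theorem], with the polynomial $T^2-1$ at each special loop.) The assignment $(x,X)\mapsto M_x(X)$ is a bijection from isomorphism classes of reduced diagrams with an indecomposable local system to isomorphism classes of indecomposable $A$-modules.

**(F2)** ([AIR, Proposition 2.4].) A minimal projective presentation $P_1\to P_0$ of $M$ gives an exact sequence
$$0\to\operatorname{Hom}(M,N)\to\operatorname{Hom}(P_0,N)\to\operatorname{Hom}(P_1,N)\to\operatorname{Hom}(N,\tau M)^*\to0.$$

**(F3)** (Voigt's lemma [Ga, Proposition 1.1] and the Auslander–Reiten formula.) Every irreducible component containing $M$ has dimension at most $\dim\mathcal O_M+\dim\operatorname{Hom}(M,\tau M)$.

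### 2.4 Products, fringing and kisses

The *product* $x\times y$ of two diagrams is the following graph. Its vertices are the pairs of vertices over the same vertex of $Q$. Its ports are the pairs $(p,q)$ of ports over the same slot. Such a port is

- a *positive end* if $c(p)>c(q)$, and a *negative end* if $c(p)<c(q)$;
- a *mirror* if $p$ and $q$ are both mirrors, and a *free end* if both are free;
- joined by an edge to $(\iota p,\iota q)$ in all other cases.

Positive and negative ends are called *signed*. The components of $x\times y$ are paths and cycles.

If $x$ and $y$ are oriented, make the same construction with $o$ in place of $c$. We call the resulting components *pieces*. They are obtained from the components of $x\times y$ by cutting the edges with $o(p)\ne o(q)$, all of which lie over special slots.

Fix a *fringing* $Q^f\supset Q$. This is a skewed-gentle polarized quiver in which each slot of $Q$ is the source of an arrow and the target of an arrow. Each new arrow is ordinary and connects a slot of $Q$ with the slot $(j,+)$ of a new *fringe vertex* $j$.

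For a diagram $x$ over $Q$, form $\tilde x$ over $Q^f$ by attaching a *cohook* at each free port. First attach the outgoing arrow. Then, as long as the last vertex lies over $Q$, extend at its unused port by the incoming arrow, or by a link if the slot is special. This process stops at a fringe vertex. The free ports of $\tilde x$ are exactly its ports over the slots $(j,-)$ with $j$ a fringe vertex.

A cohook extends from its free port up to and including the first arrow that points towards that port. So $x$ can be recovered from $\tilde x$, and isomorphisms $x\cong y$ correspond to isomorphisms $\tilde x\cong\tilde y$. In particular, $\tilde x$ is reduced if $x$ is. With its admissible orientation it is the word $\tau_f\mathbf x$ of [G2].

A *kiss from $x$ to $y$* is a piece of $\tilde x\times\tilde y$ with two positive ends. In other words, it is a common oriented segment such that, at both ends, $o(p)\ge0\ge o(q)$ and the two values are not both zero. These are the K-triples of type $\mathsf A$ in [G2]. Let $a(x,y)$ be the number of kisses from $x$ to $y$ plus the number from $y$ to $x$.

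### 2.5 The theorem

A *tag* $s$ on an admissible diagram $x$ is one of the following. Each comes with a set of simple local systems.

- If $x$ is a path, a *sign tag* is a choice of $s_p=\pm1$ for each mirror $p$. Its local system is one-dimensional, with $X_p=s_p$.
- If $x$ is closed, there is one *starred tag*, with $s_p=*$ at every mirror. Its local systems are the $X_{1,\lambda}$ defined next.

Let $J$ be the Jordan block of size $m$ with eigenvalue $\lambda\ne0$. On a cycle, $X_{m,\lambda}$ has monodromy $J$. On a path with two mirrors we require $\lambda\ne\pm1$, and $X_{m,\lambda}$ has the involutions
$$T_0=\begin{pmatrix}0&J\\J^{-1}&0\end{pmatrix},\qquad T_1=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

Let $\operatorname{wt}(s)\in\{1,2\}$ be the dimension of the local systems $X$ belonging to $s$. Let $Z_{x,s}$ be the closure of the union of the orbits of the corresponding modules $M_x(X)$.

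Let $P(x,y)$ be the set of mirrors $(p,q)$ of $x\times y$ such that no isomorphism $x\to y$ sends $p$ to $q$. On signs let $d$ be the Kronecker delta, and put
$$d(*,\pm1)=d(\pm1,*)=1,\qquad d(*,*)=2,\qquad -*=*.$$
Put $\Delta=1$ if $x$ has two mirrors, $s$ and $t$ are sign tags, and an isomorphism $x\to y$ carries $s$ to $-t$. Otherwise put $\Delta=0$. Define
$$e(x,s;y,t)=a(x,y)\operatorname{wt}(s)\operatorname{wt}(t)+\sum_{(p,q)\in P(x,y)}d(s_p,-t_q)+2\Delta .$$

Let $a_i^{\pm}$ be the number of vertices of $\tilde x$ over $i$ with $o=\pm1$ at both ports. Let $D_i^\pm$ be the set of mirrors of $\tilde x$ over $i$ whose opposite port has $o=\pm1$. Define
$$g(x,s)_{i,\rho}=(a_i^--a_i^+)\operatorname{wt}(s)+\sum_{p\in D_i^-}d(\rho,-s_p)-\sum_{p\in D_i^+}d(\rho,s_p).$$

**Theorem** (Geiß). *Let $(x,s)$ and $(y,t)$ be tagged admissible diagrams.*

**(a)** *We have $e(Z_{x,s},Z_{y,t})=e(x,s;y,t)$ and $g(Z_{x,s})=g(x,s)$. Moreover,*
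$$e(Z_{x,s})=\tfrac12e(x,s;x,s)+\begin{cases}0&\text{if $s$ is a sign tag},\\1&\text{if $s$ is starred.}\end{cases}$$

**(b)** *We have $e(x,s;x,s)=0$ if and only if there is no kiss from $x$ to itself and, when $x$ has two mirrors over the same vertex, $s$ is $(1,1)$ or $(-1,-1)$.*

**(c)** *The assignment $(x,s)\mapsto Z_{x,s}$ is a bijection from the isomorphism classes of tagged admissible diagrams with $e(x,s;x,s)=0$ to the indecomposable generically τ-regular components of $A$.*

## 3. The height function

Define the *height* of a port by
$$h(p)=\sum_{n\in\mathbb Z}4^{-|n|}c(p_n).$$
Then $h(\iota p)=-h(p)$, so $h$ vanishes at mirrors and free ports. Since $2\sum_{n\ge1}4^{-n}<1$, we have $\operatorname{sgn}h=c$ at both ends of an arrow. For the same reason, at a link
$$h(p)=\sum_{n\ge1}4^{-n}\bigl(c(p_n)+c(p_{-n})\bigr)$$
has the sign of its first nonzero term. It vanishes only if $p$ and $\iota p$ have the same sequence.

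Thus $\operatorname{sgn}h$ is an orientation of any reduced diagram. By the last formula it is Crawley-Boevey's lexicographic orientation, denoted $A(\mathbf w)$ in [G2].

Here is the key identity. *Let $p,q$ be ports of two diagrams, and suppose that $c(p_n)=c(q_n)$ for $a<n<b$. Then there are real numbers $\lambda,\mu$ with*
$$h(p_n)-h(q_n)=\lambda4^n+\mu4^{-n}\qquad(a\le n\le b).\tag{1}$$
Indeed, the left side is $\sum_m4^{-|m-n|}(c(p_m)-c(q_m))$, and only terms with $m\le a$ or $m\ge b$ occur.

**Lemma 1.** *An oriented diagram is admissible if and only if it is reduced and $o=\operatorname{sgn}h$.*

*Proof.* Let $o$ be any orientation, and let $p$ be a port of a link with $h(p)>0$. Let $N\ge1$ be least with $c(p_N)+c(p_{-N})\ne0$. This sum is positive. The ports $p_N$ and $\iota(p_{-N})$ lie over the same slot, which is ordinary because their $c$-values differ. Hence $o(p_N)+o(p_{-N})>0$.

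Apply (1) to $p$ and $\iota p$ on the interval $[-N,N]$. The left side is even in $n$ and equals $2h(p)$ at $n=0$. Therefore
$$h(p_n)+h(p_{-n})=(4^n+4^{-n})h(p)>2h(p)\qquad(1\le n\le N).$$

Call $p$ *bad* if the first nonzero sum $o(p_n)+o(p_{-n})$ with $n\ge1$ is negative. In that case $n<N$ and both summands are at most $0$. So the last inequality shows:
$$\text{if $p$ is bad, some port $p'$ has } h(p')>h(p)\text{ and }o(p')\le0.\tag{2}$$

Suppose the diagram is reduced and $o=\operatorname{sgn}h$. By (2), no port is bad. The two words in (A1) differ, since otherwise reflection in the link would be an automorphism of the unoriented diagram. So (A1) holds at ports of positive height, and by the symmetry $p\leftrightarrow\iota p$ at all ports of links. Condition (A2) is clear.

Conversely, suppose the diagram is admissible. If some port has $h(p)>0\ge o(p)$, choose one of maximal height. It lies on a link and has $o(p)=-1$. It is therefore bad by (A1), and (2) contradicts maximality. Thus $o=\operatorname{sgn}h$ wherever $h\ne0$.

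It remains to show that the diagram is reduced. By (A2), we need only exclude a symmetric path with two free ports. Its symmetry is the reflection in a middle link. No other link has height $0$, since such a link must be equidistant from the two free ports. So $o$ is symmetric away from the middle link. The two words at that link then coincide, contrary to (A1). ∎

Call a component or a piece *mixed* if it has both a positive and a negative end.

**Lemma 2.** *Let $x,y$ be admissible. A mixed component of $x\times y$ contains no unmixed piece. An unmixed component contains exactly one, and that piece has the same kinds of ends as the component.*

*Proof.* Let $L$ be a component. If $L$ has no signed end, then each of its ports $(p,q)$ satisfies $c(p_n)=c(q_n)$ for all $n$. So $o(p)=o(q)$ by Lemma 1, and $L$ is a single piece.

Otherwise, enter $L$ at a signed end, written $(\iota p,\iota q)$. Travel through $L$, turning back at a mirror or free end, until a signed end $(p_b,q_b)$ is reached. Then $c(p_n)=c(q_n)$ for $0<n<b$. Put
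$$\delta_n=o(p_n)-o(q_n)\qquad(0\le n\le b).$$
The terms $\delta_0$ and $\delta_b$ are nonzero. By Lemma 1, each nonzero $\delta_n$ has the sign of $h(p_n)-h(q_n)$. By (1), **the sequence $\delta$ changes sign at most once.**

Two consecutive nonzero terms $\delta_m,\delta_n$ correspond to a passage through a piece. We enter it at an end with the sign of $-\delta_m$ and leave it at an end with the sign of $\delta_n$. Thus the sign changes are exactly the passages through unmixed pieces.

If $L$ is mixed, then $\delta_0$ and $\delta_b$ have the same sign, so there is no sign change. Otherwise there is exactly one, and the signed ends of the corresponding piece have the same sign as those of $L$. If $L$ has a mirror or free end, every piece not containing it is traversed twice. So the unmixed piece contains it. ∎

**Lemma 3.** *Let $x,y$ be admissible. The components of $x\times y$ without signed ends are the graphs of the isomorphisms $x\to y$. There is at most one such isomorphism.*

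*Proof.* Such a component is stable under $\iota$ and under passing to the opposite port, so it projects onto both $x$ and $y$. At each of its ports $(p,q)$, the sequences of $p$ and $q$ agree. Since $x$ and $y$ are reduced, both projections are injective. The resulting isomorphism preserves orientations by Lemma 1. The converse is clear, and a reduced diagram has no nontrivial automorphism. ∎

## 4. A projective presentation

Let $M$ be any $A$-module and $\alpha:i\to j$ an ordinary arrow. Let $\beta$ be the arrow whose target slot is the source slot of $\alpha$, with $\beta=0$ if there is none. Choose a vector space decomposition $e_iM=M^\alpha\oplus\beta M$.

**Lemma 4.** *The map*
$$\partial:\bigoplus_{\alpha:i\to j}Ae_j\otimes_kM^\alpha\longrightarrow A\otimes_BM,\qquad a\otimes m\longmapsto a\otimes\alpha m-a\alpha\otimes m,$$
*is the direct sum of a minimal projective presentation of $M$ and an isomorphism.*

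*Proof.* Both terms are projective, since $B$ is semisimple. If $m$ ranged over all of $e_iM$, the cokernel would be $A\otimes_AM=M$. The omitted relations are redundant. Indeed, $\beta M=\beta M^\beta$, and for $m=\beta m'$ with $m'\in M^\beta$ the relation is
$$-a\alpha\otimes\beta m'=-\partial(a\alpha\otimes m').$$
So $\partial$ presents $M$.

It remains to show that $\ker\partial$ lies in the radical. Let $\varphi$ be a homomorphism from the domain of $\partial$ to a simple module $S$. Define $\varphi_\alpha:M\to e_jS$ to be $\varphi(e_j\otimes-)$ on $M^\alpha$, and zero on $\beta M$ and on $(1-e_i)M$.

Let $\alpha$ act on the $B$-module $M\oplus S$ by
$$\alpha(m,z)=(\alpha m,\varphi_\alpha m).$$
Each zero relation $\alpha\beta$ acts as zero, so this is an $A$-module with submodule $S$. The homomorphism $A\otimes_BM\to M\oplus S$ given by $a\otimes m\mapsto a(m,0)$ has composite $-\varphi$ with $\partial$. Hence $\varphi$ vanishes on $\ker\partial$. ∎

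Now let $M=M_y(Y)$. Extend $Y$ to $\tilde y$ by identity maps along the cohooks. Let $W$ be the $B$-module $\bigoplus Y_v$, summed over the vertices of $\tilde y$ that lie over $Q$. Put
$$P_0=A\otimes_BW,\qquad P_1=\bigoplus_{v\to v'}Ae_j\otimes_kY_{v'} .$$
The second sum runs over the arrows of $\tilde y$ whose head $v'$ lies over a vertex $j$ of $Q$. For such an arrow, with label $\alpha$ and head port $q$, define
$$\partial(a\otimes m)=a\otimes m-a\alpha\otimes Y_qm.$$
The second term is omitted if $v$ lies over a fringe vertex.

A *block* of $\tilde y$ is a pair of vertices joined by a link, or a single vertex on no link. Each block of a cohook that lies over $Q$ receives exactly one arrow $v\to v'$ from further out. The block's summand of $W$ is $Be_j\otimes_kY_{v'}$, so its summand of $P_0$ is $Ae_j\otimes_kY_{v'}$.

These blocks and arrows therefore span a subcomplex on which $\partial$ is unitriangular, hence invertible. The quotient complex is that of Lemma 4, where $M^\alpha$ is the sum of the $Y_v$ over the vertices $v$ of $y$ at which an $\alpha$-arrow of $\tilde y$ starts.

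So $P_1\to P_0$ is homotopy equivalent to the minimal presentation of $M$. By (F2),
$$\dim\operatorname{Hom}(N,\tau M)=\dim\operatorname{coker}\operatorname{Hom}(\partial,N),\tag{3}$$
$$g(M)_{i,\rho}=\dim\operatorname{Hom}(P_1,S_{i,\rho})-\dim\operatorname{Hom}(P_0,S_{i,\rho}).\tag{4}$$

We evaluate (4) block by block. Suppose a block over $i$ receives $r$ arrows.

- If it has no mirror, it contributes $(r-1)\dim Y$. Here $r-1$ is its number of sinks minus its number of sources, whichever way a link is directed.
- If it has a mirror $q$, it contributes $r\dim Y-\dim Y_q^\rho$, with $r\in\{0,1\}$.

Therefore, with $a_i^\pm$ and $D_i^\pm$ taken in $\tilde y$,
$$g(M_y(Y))_{i,\rho}=(a_i^--a_i^+)\dim Y+\sum_{q\in D_i^-}\dim Y_q^{-\rho}-\sum_{q\in D_i^+}\dim Y_q^{\rho}.\tag{5}$$

## 5. The E-invariant

Let $X,Y$ be arbitrary local systems on admissible diagrams $x,y$. If $x\cong y$, identify the two diagrams by the unique isomorphism. For a mirror $(p,q)$ of $x\times y$ put
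$$n_{p,q}=\dim X_p^+\dim Y_q^-+\dim X_p^-\dim Y_q^+ .$$

**Proposition 5.** *We have*
$$E(M_x(X),M_y(Y))=a(x,y)\dim X\dim Y+\sum_{(p,q)\in P(x,y)}n_{p,q}+R,$$
*where $R=\dim\operatorname{Hom}(X,Y^\chi)+\dim\operatorname{Hom}(Y,X^\chi)$ if $x=y$ is closed, and $R=0$ otherwise.*

*Proof.* We compute (3) for $N=M_x(X)$ and $M=M_y(Y)$.

*Step 1: the map.* At each vertex $z=(u,v)$ of $x\times\tilde y$ put $V_z=\operatorname{Hom}_k(Y_v,X_u)$. Edges and mirrors of the product carry the transport maps $f\mapsto X_pfY_q^{-1}$.

The space $\operatorname{Hom}(P_0,N)=\operatorname{Hom}_B(W,N)$ consists of the families $(f_z)$ that are compatible with transport at mirrors and along edges over special slots.

The space $\operatorname{Hom}(P_1,N)$ has one summand $V_z$ for each port $(p,q)$ of a vertex $z$ with $c(q)=-1$. There are two cases for the corresponding entry of $f\partial$.

- If $c(p)=-1$, the port is the head of an ordinary edge $z'\to z$. The entry is $f_z$ minus the transport of $f_{z'}$.
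- Otherwise the port is a positive end, and the entry is $f_z$.

Since $\tilde y$ has no free port over $Q$, every positive end occurs in this way, and $x\times\tilde y$ has no free ends. The map $\operatorname{Hom}(\partial,N)$ splits over the components $L$ of $x\times\tilde y$.

*Step 2: the cokernel on one component.* We use the following elementary fact. If $(\varphi,\psi):U\to U'\oplus U''$ is linear and $\varphi$ is onto, then $\operatorname{coker}(\varphi,\psi)\cong\operatorname{coker}(\psi|_{\ker\varphi})$.

At a mirror, let $V_z^+$ be the fixed space of the transport. Consider the map
$$\bigoplus_{z\in L}V_z\longrightarrow\bigoplus_{\text{edges}}V_z\ \oplus\bigoplus_{\text{mirrors}}V_z/V_z^+\ \oplus\bigoplus_{\text{positive ends}}V_z,\tag{6}$$
given by differences along the edges and by projections at the ends. Each vertex has at most one special port, so the part of (6) belonging to special edges and mirrors is onto. By Step 1 and the elementary fact, the cokernel of (6) is the contribution of $L$ to (3).

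Suppose $L$ is a path, and identify all $V_z$ with one space $V$ by transport. The part of (6) belonging to all the edges is onto, with kernel $V$. So the cokernel of (6) is
$$\operatorname{coker}(V\to V/K_0\oplus V/K_1)\cong V/(K_0+K_1).$$
Here $K_0$ and $K_1$ belong to the two ends of $L$. We have $K=0$ at a positive end, $K=V$ at a negative end, and $K=V^+$ at a mirror. If $L$ is a cycle with monodromy $\omega$, the same argument applied to all edges but one gives $V/(1-\omega)V$.

Thus the contribution of $L$ is as follows.

| Component $L$ | Contribution |
|---|---|
| has a negative end | $0$ |
| has two positive ends | $\dim X\dim Y$ |
| has a positive end and a mirror $(p,q)$ | $n_{p,q}$ |
| has two mirrors, or is a cycle | $\dim\operatorname{Hom}(X,Y^\chi)$ |

By Lemma 3, the last row occurs once if $x=y$ is closed, and otherwise not at all. For this row, use the trace pairing between $V$ and $\operatorname{Hom}_k(X_u,Y_v)$. The dual of the cokernel consists of the maps that anticommute with both involutions or, on a cycle, commute with the monodromy.

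*Step 3: replacing $x$ by $\tilde x$.* The products $x\times\tilde y$ and $\tilde x\times\tilde y$ have the same components without negative or free ends.

To see this, start at a vertex $(u,v)$ with $u$ in a cohook and move outwards along the cohook. Each exit port $p$ has $c(p)=-1$, lies on a link, or is free. We therefore arrive at a negative or free end. So the components in question avoid the cohooks of $\tilde x$.

It remains to compare the ports $(p,q)$ with $p$ free in $x$. If $c(q)=-1$, this is a positive end in both products. If $c(q)=1$, it is a negative end in the first product and leads into a cohook in the second. This proves the claim.

*Step 4: counting.* By Lemma 2 applied to $\tilde x$ and $\tilde y$, the components with two positive ends correspond bijectively to the kisses from $x$ to $y$.

Now add the same count with $x$ and $y$ exchanged. The exchange reverses the signs of all ends. By Lemma 3, a mirror of $\tilde x\times\tilde y$ belongs to $P(x,y)$ exactly when the other end of its component is signed. Each such mirror therefore contributes $n_{p,q}$ to exactly one of the two counts. This gives the formula. ∎

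## 6. Proof of the theorem

We first record some elementary properties of the $X_{m,\lambda}$:

- $\operatorname{End}(X_{m,\lambda})\cong k[T]/(T^m)$, and $X_{1,\lambda}$ is simple;
- $X_{m,\lambda}^\chi\cong X_{m,\lambda}$;
- $X_{m,\lambda}\cong X_{m,\mu}$ implies $\mu=\lambda^{\pm1}$;
- in each dimension, all but finitely many indecomposable local systems on a given closed diagram are of the form $X_{m,\lambda}$.

For cycles this is the Jordan normal form. For two mirrors, the first and third statements follow from $T_0T_1=\operatorname{diag}(J,J^{-1})$ and $\lambda\ne\lambda^{-1}$. The second follows by conjugating with $\operatorname{diag}(1,-1)$.

For the fourth, note that $\langle T_0T_1\rangle$ has index 2 in the infinite dihedral group. Since $2\ne0$ in $k$, an indecomposable $X$ is a summand of the representation induced from its restriction to this subgroup. It is therefore a summand of the representation induced from one Jordan block of size at most $\dim X$. That induced representation is $X_{m,\lambda}$ unless $\lambda=\pm1$.

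For closed $x$, let $Z_x^m$ be the closure of the union of the orbits of the $M_x(X_{m,\lambda})$. These modules depend regularly on $\lambda$, also in eigenbases for the $\varepsilon_i$, because $T_0$ has the eigenvectors $(\pm Jv,v)$. So $Z_x^m$ is irreducible. By (F1), each orbit occurs for at most two values of $\lambda$. The theorem on fibre dimensions gives $\operatorname{cod}(Z_x^m)=1$.

In particular, $\operatorname{cod}(Z_{x,s})$ is $1$ for a starred tag. It is $0$ for a sign tag, where $Z_{x,s}$ is an orbit closure.

**Proof of (a).** The union of orbits defining $Z_{x,s}$ is constructible and dense, so it contains a dense open set. We may therefore compute generic values from (5) and Proposition 5, using general local systems $X,Y$ belonging to $s,t$.

We have $\dim X=\operatorname{wt}(s)$ and $\dim X_p^\rho=d(\rho,s_p)$, and hence $n_{p,q}=d(s_p,-t_q)$. Formula (5) becomes $g(Z_{x,s})=g(x,s)$.

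Since $X$ and $Y^\chi$ are simple, Schur's lemma gives $R=2\Delta$ for independent general parameters. If instead $(x,X)=(y,Y)$, it gives $R=2$ for a starred tag and $R=0$ for a sign tag, while $\Delta=0$. Both formulas for $e$ follow.

**Proof of (b).** All terms of $e(x,s;x,s)$ are nonnegative, and $\Delta=0$. The set $P(x,x)$ is empty unless $x$ has two mirrors $p,q$ over the same vertex. In that case it contributes $2d(s_p,-s_q)$, which vanishes exactly when $s_p=s_q\in\{\pm1\}$.

**Proof of (c).** By (a),
$$e(Z_{x,s})-\operatorname{cod}(Z_{x,s})=\tfrac12e(x,s;x,s).\tag{7}$$

Suppose the right side is zero. For general $M\in Z_{x,s}$ we then have
$$\dim Z_{x,s}=\dim\mathcal O_M+\dim\operatorname{Hom}(M,\tau M).$$
By (F3), $Z_{x,s}$ is an irreducible component. It is generically τ-regular by (7) and indecomposable by (F1). So the map is well defined.

If $Z_{x,s}=Z_{y,t}$, the two defining unions of orbits meet. Then (F1) and Lemma 1 give $(x,s)\cong(y,t)$. So the map is injective.

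Finally, let $Z$ be an indecomposable generically τ-regular component. There are only finitely many diagrams of bounded size, and the indecomposable local systems on a non-closed diagram are one-dimensional. By (F1) and the properties above, the indecomposable modules of a given dimension lie in finitely many orbits and finitely many sets $Z_x^m$. Since $Z$ is an irreducible component, it is one of these orbit closures or one of the $Z_x^m$. In either case, give the diagram $x$ its admissible orientation.

*Case $Z=Z_x^m$.* Proposition 5 gives
$$1=\operatorname{cod}(Z)=e(Z)\ge\dim\operatorname{Hom}(X_{m,\lambda},X_{m,\lambda}^\chi)=m.$$
So $m=1$, and $Z=Z_{x,s}$ for the starred tag.

*Case $Z=\overline{\mathcal O_M}$ with $M=M_x(X)$ indecomposable.* Here $E(M,M)=0$. Suppose $x$ is closed. Then $\operatorname{Hom}(X,X^\chi)=0$ by Proposition 5, which rules out cycles. If $x$ has two mirrors, with involutions $T_0,T_1$, then $T_0T_1-T_1T_0$ anticommutes with both. It is thus a map $X\to X^\chi$ and must vanish. So $T_0$ and $T_1$ commute, and the indecomposable $X$ is one-dimensional. Whether or not $x$ is closed, it follows that $Z=Z_{x,s}$ for a sign tag.

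In both cases (7) gives $e(x,s;x,s)=0$. So the map is surjective. ∎

## 7. Homomorphisms

The other principal results of [G2] follow quickly. The *long h-lines* of [G2] are the components of $x\times y$ without negative ends. The *real h-lines* are the pieces without negative ends. Lemma 2 gives the type-preserving bijection between them, which is [G2, Proposition 4.8(a)]. The next statement is [G2, Theorem 5.5]. Its proof does not need $k$ to be algebraically closed.

**Corollary 6.** *For local systems $X,Y$ on admissible diagrams $x,y$,*
$$\operatorname{Hom}_A(M_x(X),M_y(Y))\cong\bigoplus_L\operatorname{Hom}(X|_L,Y|_L),$$
*where $L$ runs over the long h-lines or, equivalently, over the real h-lines. Here $X|_L$ and $Y|_L$ are the local systems pulled back to $L$.*

*Proof.* Write a linear map commuting with the $e_i$ in blocks $f_{u,v}:X_u\to Y_v$, indexed by the vertices of $x\times y$. Commuting with the special loops means compatibility with transport along special edges and at mirrors.

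For an ordinary arrow $\alpha$, each block entry of $f\alpha=\alpha f$ has at most one term on each side. The entries with two terms express compatibility along the edges labelled $\alpha$. The entries with one term say that $f_{u,v}=0$ if $(u,v)$ has a port $(p,q)$ with $c(p)=-1<c(q)$ or $c(p)<1=c(q)$. These ports are exactly the negative ends.

This proves the formula for long h-lines. By Lemma 2, a long h-line is obtained from its real h-line by attaching segments without mirrors, and a compatible family extends uniquely along these. ∎
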